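\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\z}{\bar z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
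\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[Normal form for 1-infinite type hypersurfaces]{A normal form for 1-infinite type hypersurfaces: resonances, convergence, and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H02, 32V40}

\begin{abstract}
We construct a complete normal form for real hypersurfaces in $\C^{n+1}$ at points of 1-infinite type where the transversal derivative of the Levi form is nondegenerate, and prove that it converges for real-analytic hypersurfaces. No nonresonance condition is imposed. The normal form of Ebenfelt, Lamel and Zaitsev, whose convergence is due to Ebenfelt, Kossovskiy and Lamel, is the nonresonant case in $\C^2$. In $\C^2$ we also remove the condition on the Levi form: every 1-infinite type hypersurface has a formal normal form, unique up to the linear action of $S^1\times\R^*$. This solves the biholomorphic equivalence problem for all real-analytic 1-infinite type hypersurfaces in $\C^2$. As an application, we obtain sharp bounds for the stability group and for the order of jet determination.
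\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to classify real hypersurfaces at points of \emph{1-infinite type} by a normal form that remains complete in the presence of resonances. We treat all such points in $\C^2$. In $\C^{n+1}$, $n\ge1$, we treat the points where the transversal derivative of the Levi form is nondegenerate, and there we also prove convergence.

The prototype for results of this kind is the convergent normal form of Chern and Moser \cite{CM74} at Levi-nondegenerate points. Kol\'a\v r \cite{Kol05} found a formal normal form at all points of finite type in $\C^2$; it may diverge \cite{Kol12}. At points of infinite type in $\C^2$ where the Levi form has nonzero transversal derivative, Ebenfelt, Lamel and Zaitsev \cite{ELZ17} obtained the formal normal form
\begin{equation}\label{ELZ}
v=u\Big(\pm|z|^2+\sum_{a,b\ge2}N_{ab}(u)z^a\z^b\Big),\qquad N_{22},\ N_{32},\ N_{33}\ \text{constant},
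\end{equation}
where $w=u+iv$. They assume that a certain characteristic polynomial has no roots of a specified integral kind, called resonances. At resonant points they obtain a partial normalization, with no uniqueness statement. Ebenfelt, Kossovskiy and Lamel \cite[Theorem 1]{EKL22} proved that \eqref{ELZ} converges, again in $\C^2$ and at nonresonant points. Their paper also treats generic points of $m$-infinite type with $m\ge2$, which we do not consider. It lists the description of invariants at nongeneric points as open \cite[Section 1.5]{EKL22}. The ruled hypersurfaces $v=u\psi_0(z,\z)$ in $\C^2$, which serve as models below, were studied by Kol\'a\v r and Lamel \cite{KL15}.

We go beyond \cite{ELZ17} and \cite[Theorem 1]{EKL22} in three ways. Resonances are allowed, with no loss of uniqueness or convergence. The dimension and the signature are arbitrary. Finally, in $\C^2$ the formal normal form covers the nongeneric points as well.

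\subsection{The main result}\label{mainsec}
Let $M$ be a formal real hypersurface through $0$ in $\C^{n+1}$, for instance the Taylor series of a smooth one. In normal coordinates $(z,w)\in\C^n\times\C$ it is a graph $v=\varphi(z,\z,u)$ with $\varphi(z,0,u)=0$. Such coordinates exist, and can be taken holomorphic if $M$ is real-analytic \cite{BER99}. We say that $M$ is of \emph{1-infinite type} if its equation has the form
\begin{equation}\label{defeq}
v=u\,\psi(z,\z,u),\qquad \psi=\sum_{k\ge0}\psi_k(z,\z)u^k,\qquad\psi_0\neq0.
\end{equation}
The hypersurface $M_0=\{v=u\psi_0\}$ is the \emph{model} of $M$. Let $P$ be the homogeneous part of $\psi_0$ of lowest degree $d$. We consider two cases:
\begin{itemize}
\item[(A)] $n\ge1$, $d=2$, and $P$ is a nondegenerate Hermitian form;
\item[(B)] $n=1$ and $d\ge3$.
\end{itemize}
For $n=1$ they exhaust all hypersurfaces of 1-infinite type, and (A) is the class considered in \cite{ELZ17}.

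Let $\cH$ be the space of real formal power series $\chi(z,\z)$. We write $\chi_{ab}$ for the component of bidegree $(a,b)$, identified with its coefficient when $n=1$. In each case we introduce a subspace $\cP\subset\cH$, a linear map $T$ from $\cH$ to a finite dimensional real space $W$, and a group $\Gamma$ of linear maps $(z,w)\mapsto(Cz,sw)$.

In case (A), a linear change of $z$ gives $P=\la z,\z\ra$, where $\la a,b\ra=\sum\eps_ja_jb_j$, $\eps_j=\pm1$, and $\eps_1\ge\dots\ge\eps_n$. With $\tr=\sum\eps_j\partial_{z_j}\partial_{\z_j}$, put
\begin{gather*}
\cP=\{\chi:\chi_{ab}=0\text{ if }\min(a,b)\le1\},\qquad \Gamma=U(P)\times\R^*,\\
T\chi=(\tr\chi_{22},\ \tr^2\chi_{32},\ \tr^3\chi_{33}).
\end{gather*}
Here $U(P)$ is the unitary group of $P$, and $\dim W=(n+1)^2$.

In case (B), let $cz^m\z^l$ be the monomial of $P$ of lowest degree in $\z$, so that $1\le l\le m$ and $m+l=d$. A dilation of $z$ gives $|c|=1$. Put
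\[
\cP=\{\chi:\chi_{a0}=0\text{ for }a\ge0,\ \chi_{al}=0\text{ for }a>m\},\qquad\Gamma=S^1\times\R^*,
\]
and $T=(T',T'')$, where
\[
T'\chi=\begin{cases}\chi_{m,l-1},&l\ge2,\\ \chi_{3m,2},&l=1,\end{cases}
\qquad
T''\chi=\begin{cases}\big(\chi_{ml},\ \Im(\bar c^{\,2}\chi_{2m,2l})\big),&m>l,\\ (\chi_{ll},\ \chi_{2l,2l},\ \chi_{3l,3l}),&m=l.\end{cases}
\]
Here $\dim W=5$.

We call $\psi_0$ \emph{prenormalized} if $P$ is normalized as above and $\psi_0-P\in\cP$. To such a $\psi_0$ we attach a monic \emph{characteristic polynomial} (Definition \ref{charpol}). Its degree is $n^2+4n+3$ in case (A) and at most $6$ in case (B). Its positive integral roots are the \emph{resonances}. (Our index $k$ corresponds to $k+1$ in \cite{ELZ17}.) For $k\ge1$, let $\nu_k$ be the real dimension of the space of formal vector fields
\begin{equation}\label{field}
w^k\big(f(z)\cdot\partial_z+g(z)\,w\partial_w\big)
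\end{equation}
whose real part is tangent to $M_0$. We shall see that $\nu_k$ is finite, and is zero unless $k$ is a resonance. Thus $\nu=\sum\nu_k$ is finite. A resonance $k$ is called \emph{effective} if $\nu_k>0$.

\begin{Thm}\label{main}
Let $M\subset\C^{n+1}$ be a formal hypersurface of 1-infinite type satisfying {\rm(A)} or {\rm(B)}. There are formal coordinates in which $M$ is in \emph{normal form}: it is given by \eqref{defeq} with $\psi_0$ prenormalized and
\[
\psi_k\in\cN_k,\qquad k\ge1,
\]
where $\cN_k\subset\cP$ is the subspace determined by $\psi_0,\dots,\psi_{k-1}$ in Definition \ref{nfdef}. Moreover:
\begin{itemize}
\item[(i)] The codimension of $\cN_k$ in $\cP$ is $\dim W-\nu_k+e_k$, where $e_k\ge0$ and $\sum e_k\le\nu$. If $k$ is not a resonance, then $T$ vanishes on $\cN_k$. Apart from the resonances and at most $\nu$ further values of $k$,
\[
\cN_k=\{\chi\in\cP:T\chi=0\}.
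\]
\item[(ii)] The normal forms of $M$ are parametrized by $\Gamma$. If $n=1$, or $P$ is a definite Hermitian form, or there are no resonances, then the linear maps in $\Gamma$ take normal forms to normal forms, and two normal forms are formally equivalent if and only if they are related by one of these linear maps.
\item[(iii)] If $M$ is real-analytic and satisfies {\rm(A)}, then every formal transformation taking $M$ to a normal form converges, and so does the normal form.
\end{itemize}
\end{Thm}

In case (A) the normal form thus reads
\[
v=u\Big(\la z,\z\ra+\sum_{a,b\ge2}N_{ab}(z,\z,u)\Big),
\]
where $\tr N_{22}$, $\tr^2N_{32}$, $\tr^3N_{33}$ are polynomials in $u$ whose nonconstant terms have resonant exponents, and only finitely many further real equations are imposed.

We make no claim that the normal form converges in case (B). This is not needed for the equivalence problem. By a theorem of Juhlin and Lamel \cite{JL13}, every invertible formal map between real-analytic 1-infinite type hypersurfaces in $\C^2$ converges. Together with Theorem \ref{main}, this gives the following.

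\begin{Cor}\label{equiv}
Two germs of real-analytic 1-infinite type hypersurfaces in $\C^2$ are biholomorphically equivalent if and only if their normal forms are related by a map $(z,w)\mapsto(\alpha z,sw)$ with $(\alpha,s)\in S^1\times\R^*$. Two real-analytic germs in $\C^{n+1}$ satisfying {\rm(A)} are biholomorphically equivalent if and only if they have a normal form in common.
\end{Cor}

Let $\Aut_0(M)$ be the group of formal automorphisms of $M$ fixing $0$. Only the effective resonances contribute to it.

\begin{Cor}\label{stab}
Let $M$ be as in Theorem \ref{main}, and in normal form.
\begin{itemize}
\item[(a)] $\Aut_0(M)$ is an extension of a subgroup of $\Gamma$ by a nilpotent Lie group $U$ of dimension $\nu-\sum e_k$. In the three situations listed in Theorem \ref{main}{\rm(ii)}, it is the semidirect product of $U$ and the group of linear maps in $\Gamma$ preserving $M$.
\item[(b)] Let $\kappa$ be the largest effective resonance, or $0$ if there is none. The elements of $\Aut_0(M)$ are determined by their $(\kappa+1)$-jets at $0$.
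\item[(c)] Suppose that $M$ is the normal form of a real-analytic hypersurface, and that $n=1$ or $P$ is a definite Hermitian form. Then $\nu\le2n+1$ and $\dim\Aut_0(M)\le n^2+2n+2$. If $n=1$, there are at most two effective resonances.
\end{itemize}
\end{Cor}

The bounds in (b) and (c) are attained. In $\C^2$, determination by some finite jet is known from \cite{ELZ03,Kow05}, and the dimension bound $5$ from \cite{KS16}.

Several ingredients of the proof have earlier sources. The expansion in powers of $u$ and the notion of characteristic polynomial come from \cite{ELZ17}. The map $T$ is that of \cite{CM74} in case (A), and is modeled on the conditions of \cite{Kol05} in case (B). The use of the stabilizer of the lower order terms, and of inner products to choose complements, is familiar from the normal form theory of vector fields \cite{Be79,Ba89}. Singular differential systems for the jets of a map between infinite type hypersurfaces go back to \cite{E02}; see also \cite{JL13,EKL22}. Here we obtain such a system from the substitution $w=t(1+\omega)$, which turns $M$ into a family of Levi-nondegenerate hypersurfaces. This argument is unaffected by resonances and by the dimension.

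Section \ref{normsec} contains the formal construction, which is summarized in Theorem \ref{formal}. Convergence is proved in Section \ref{convsec} and Corollary \ref{stab} in Section \ref{stabsec}. Section \ref{exsec} gives examples.

\section{Normalization}\label{normsec}

\subsection{Setup}
We treat $z$ and $\z$ as independent variables. Let $M$ and $M'$ be given by \eqref{defeq}, with series $\psi$ and $\psi'$. A formal map $(F,\widetilde G)$ fixing $0$ sends $M$ into $M'$ if
\begin{equation}\label{basic}
\Im\widetilde G=\Re\widetilde G\cdot\psi'(F,\bar F,\Re\widetilde G)\qquad\text{for }w=u(1+i\psi).
\end{equation}

Let $\cG$ be the group of formal maps
\[
H=\big(F(z,w),\,wG(z,w)\big),\qquad F(z,0)=z,\quad G(z,0)=1.
\]
It is normalized by $\Gamma$. We say that the field \eqref{field} has \emph{weight} $k$, and let $\fg$ be the Lie algebra of formal sums $Y=\sum_{k\ge1}Y_k$ with $Y_k$ of weight $k$. Both $Y\in\fg$ and $H^*-\id$, for $H\in\cG$, raise the order in $w$ of a power series. Hence the exponential and logarithmic series show that $\exp\colon\fg\to\cG$ is a bijection.

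An element of $\cG$ changes $v-u\psi$ only by terms of order at least two in $(u,v)$. So $\cG$ acts on the set of hypersurfaces \eqref{defeq} with a fixed $\psi_0$ and arbitrary $\psi_k\in\cH$, $k\ge1$. When using this action we do not require the coordinates to be normal.

\subsection{Preliminary normalization}
We first normalize the model and reduce the problem to the action of $\cG$.

\begin{Lem}\label{pre}
Assume {\rm(A)} or {\rm(B)}.
\begin{itemize}
\item[(a)] A formal change of $z$ alone makes $\psi_0$ prenormalized. In case {\rm(A)}, it converges if $\psi_0$ does.
\item[(b)] Let $M$, $M'$ be given in normal coordinates, with $\psi_0$, $\psi_0'$ prenormalized. Every invertible formal map sending $M$ into $M'$ has the form $\Lambda\circ H$ with $\Lambda\in\Gamma$ and $H\in\cG$.
\end{itemize}
\end{Lem}

\begin{proof}
Normalize $P$ by a linear map. Let $f$ be homogeneous of degree $j\ge2$. Substituting $z+f(z)$ for $z$ creates no pure terms in $\psi_0$, and changes it by $2\Re(f\cdot P_z)$ plus terms of higher degree. We have
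\begin{equation}\label{lead}
\begin{aligned}
\big(2\Re(f\cdot P_z)\big)_{j1}&=\la f,\z\ra&&\text{in case (A)},\\
\big(2\Re(f\cdot P_z)\big)_{m+j-1,l}&=mcf_j&&\text{in case (B), where }f=f_jz^j.
\end{aligned}
\end{equation}
Induction on $j$ gives the first claim in (a). In case (A) the change is explicit. Write $\psi_0=\la F(z),\z\ra+O(\z^2)$ and take $F(z)$ as the new variable $z$. Then $\psi_0=P+O(\z^2)$, and $\psi_0-P\in\cP$ by reality.

For (b), setting $u=0$, $\z=0$ in \eqref{basic} gives $\widetilde G(z,0)=0$, so $\widetilde G=wG$. Divide \eqref{basic} by $u$ and set $u=0$. For $\z=0$ the result says that $G(z,0)$ is a real constant, necessarily nonzero. The full identity then says that
\[
\psi_0=\psi_0'\big(F(z,0),\bar F(\z,0)\big).
\]
By the terms of lowest degree, $(F_z(0)z,G(0)w)$ belongs to $\Gamma$. Since $\Gamma$ preserves the prenormalization, we may assume that this map is the identity. If $f$ were the first nonlinear homogeneous term of $F(z,0)$, we would have $2\Re(f\cdot P_z)\in\cP$, contradicting \eqref{lead}.
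\end{proof}

From now on $\psi_0$ is fixed and prenormalized. Let $\rho=v-u\psi$. For $Y\in\fg$ define $\cL Y\in u\cH[[u]]$ by
\[
u\,\cL Y=(Y+\bar Y)\rho\,\big|_{v=u\psi}.
\]
The coefficient $(\cL Y)_k$ of $u^k$ depends only on $Y_1,\dots,Y_k$ and $\psi_0,\dots,\psi_{k-1}$. If $Y$ is the field \eqref{field}, then
\begin{equation}\label{LY}
u\,\cL Y=\Im(w^{k+1}g)-(\psi+u\psi_u)\Re(w^{k+1}g)-2u\Re(w^kf\cdot\psi_z),
\end{equation}
with $w=u(1+i\psi)$. Hence $\cL Y=u^kL_k(f,g)+O(u^{k+1})$, where
\begin{equation}\label{Lk}
L_k(f,g)=(1+\psi_0^2)\Im\big((1+i\psi_0)^kg\big)-2\Re\big((1+i\psi_0)^kf\cdot\partial_z\psi_0\big).
\end{equation}
For $M=M_0$ there is no remainder, so $\nu_k=\dim\ker L_k$.

The following transformation rule holds for every $Y\in\fg$, including those with components of weight less than $k$. This is what allows us to use the freedom left at a resonance.

\begin{Lem}\label{rule}
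Let $Y\in\fg$, let $\exp Y$ send $M$ to $M'$, and let $k\ge1$. Then $\psi'-\psi=O(u^k)$ if and only if $\cL Y=O(u^k)$. In that case $\psi_k'=\psi_k+(\cL Y)_k$.
\end{Lem}

\begin{proof}
Work in $\C[[z,\z,u,v]]$. Put $Z=Y+\bar Y$, $\fm=(u,v)=(u,\rho)$, and
\[
\cI_k=(\rho)+\fm^{k+1}=(\rho,u^{k+1}).
\]
Define $\rho'$ and $\cI_k'$ likewise for $M'$. We have $Z\fm^j\subset\fm^{j+1}$ for $j\ge0$, and $e^Z\cI_k'=\cI_k$. The condition $\psi'-\psi=O(u^k)$ means that $\cI_k'=\cI_k$, that is, that $e^Z$ preserves $\cI_k$. Modulo $\fm^{k+1}$ the operator $Z$ is nilpotent, so each of $Z$, $e^Z$ is a polynomial in the other. The condition is therefore equivalent to $Z\cI_k\subset\cI_k$, hence to $Z\rho\in\cI_k$, hence to $\cL Y=O(u^k)$.

Suppose that it holds, and write $Z\rho=a\rho+u\cL Y$. Since $Z\rho\in\fm^2$, we have $a\in\fm$. It follows that $Z^j\rho\in\fm\rho+\fm^{k+2}$ for all $j\ge2$. Thus $e^Z\rho\equiv u\cL Y$ modulo $\cI_{k+1}$. Also $\rho'-\rho=-u(\psi'-\psi)\in\fm^{k+1}$, so
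\[
0\equiv e^Z\rho'\equiv u\cL Y-u(\psi'-\psi)\pmod{\cI_{k+1}}.\qedhere
\]
\end{proof}

\subsection{The characteristic polynomial}
Let $\cE$ be the real vector space of pairs $(f,g)\in\C[[z]]^n\times\C[[z]]$. Write $f_j$, $g_j$ for the homogeneous components of order $j$ in $z$ (for their coefficients, if $n=1$). We grade $\cE$ by giving $g_j$ degree $j$ and $f_j$ degree $j+d-1$. We grade $\cH$ by total degree, and $W$ so that $T$ preserves degrees. The operator
\[
L_*(f,g)=\Im g-2\Re(f\cdot P_z)
\]
preserves degrees. Call a linear operator $L\colon\cE\to\cH$ \emph{triangular} if $L-L_*$ strictly raises the lowest degree. Every $L_k$ is triangular.

Split $\cE=V\oplus\cE'$ as follows. In case (A),
\begin{align*}
V&=\{(a+Az,r):a\in\C^n,\ r\in\R,\ \Re\la Az,\z\ra=0\},\\
\cE'&=\{(f,g):f_0=0,\ \Re g_0=0,\ \Im\la f_1,\z\ra=0\}.
\end{align*}
In case (B),
\[
V=\{(a+Az,r):a,A\in\C,\ r\in\R\},\qquad\cE'=\{f_0=f_1=0,\ \Re g_0=0\}.
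\]
In both cases $\dim V=\dim W$. Let $\Pi\colon\cH\to\cH/\cP$ be the projection.

\begin{Lem}\label{reduce}
If $L$ is triangular, then $\Pi L\colon\cE'\to\cH/\cP$ is bijective. Consequently $\cH=\ran L+\cP$, and for each $x\in V$ there is a unique $Sx\in x+\cE'$ with $LSx\in\cP$. We have $L^{-1}(\cP)=SV$. The entries of
\[
B(L)=TLS\colon V\to W
\]
are polynomials in finitely many matrix entries of $L-L_*$.
\end{Lem}

\begin{proof}
Let $(f,g)\in\cE'$ and $\chi=L_*(f,g)$. Then $\chi_{00}=\Im g_0$ and $\chi_{j0}=g_j/2i$ for $j\ge1$. In case (A), $\chi_{11}=-2\la f_1,\z\ra$. The other components that define $\cP$ are the negatives of those in \eqref{lead}. So $\Pi L_*$ is a bijection on $\cE'$ in each degree. The inverse of $\Pi L$ on $\cE'$ is then given by a Neumann series that is finite in each degree. The remaining statements follow, since $T$ involves only finitely many degrees.
\end{proof}

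We shall not compute the matrix $B(L_k)$. Instead we let $k\to\infty$ after a rescaling, which leads to the triangular operator
\[
L_\infty(f,g)=\Im(e^{iP}g)-2\Re(e^{iP}f\cdot P_z).
\]
Part (b) of the next lemma is the uniqueness statement of Chern and Moser, which we need in Section \ref{convsec}. It comes from the same computation as part (a).

\begin{Lem}\label{inj}
Let $\cN=\cP\cap\ker T$.
\begin{itemize}
\item[(a)] If $L_\infty(f,g)\in\cN$, then $(f,g)=0$.
\item[(b)] In case {\rm(A)}, let $f(z,\omega)$, $g(z,\omega)$ be formal series such that
\[
\Im g(z,x+iP)-2\Re\la f(z,x+iP),\z\ra\in\cN[[x]],
\]
where $x$ is real. Then $f$ and $g$ are polynomials of degree at most $2$.
\end{itemize}
\end{Lem}

\begin{proof}
\emph{Case} (A). In both parts the series in question is
\[
\chi=\Im(e^{iPD}g)-2\Re\big(e^{iPD}\la f,\z\ra\big),
\]
with $D=1$ in (a) and $D=\partial_x$ in (b). The vanishing of all $\chi_{j0}$ and $\chi_{j1}$ gives $g_j=0$ for $j\ge2$, $f_j=0$ for $j\ge3$, and
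\begin{gather*}
\Im g_0=0,\qquad g_1=2i\la z,\bar f_0\ra,\\
2\Re\la f_1,\z\ra=P\,Dg_0,\qquad\la f_2,\z\ra=2iP\la z,D\bar f_0\ra.
\end{gather*}
Using these relations we find
\[
\chi_{22}=2P\Im\la Df_1,\z\ra,\qquad\chi_{32}=2P^2\la z,D^2\bar f_0\ra,\qquad\chi_{33}=\tfrac13P^3D^3g_0.
\]
For $h$ of bidegree $(a,b)$ one has $\tr(Ph)=(n+a+b)h+P\tr h$. Hence $T\chi=0$ forces
\[
\Im\la Df_1,\z\ra=0,\qquad D^2f_0=0,\qquad D^3g_0=0.
\]
For $D=1$ this gives $f=g=0$. For $D=\partial_x$ it gives (b).

\emph{Case} (B). Let $\chi=L_\infty(f,g)\in\cN$. We first show that $f_0=0$. If $l\ge2$, this follows from $\chi_{m,l-1}=-lc\bar f_0$. If $l=1$, the conditions $\chi_{a0}=0$ for $a\ge0$ and $\chi_{a1}=0$ for $a>m$ give
\[
g=r+2ic\bar f_0z^m,\qquad f=f_0+f_1z+\tfrac{2ic}{m}\bar f_0z^{m+1},\qquad r\in\R.
\]
The monomial $z^{3m}\z^2$ then occurs only in the terms
\[
-\tfrac1{4i}P^2g_mz^m,\qquad-iPP_zf_{m+1}z^{m+1},\qquad\tfrac12P^2P_{\z}\bar f_0.
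\]
So $\chi_{3m,2}=(-\frac12+2+\frac12)c^3\bar f_0$, and again $f_0=0$.

Now, for any $l$, the conditions $\chi_{a0}=0$ give $g=r\in\R$. The coefficient of $\z^l$ in $\chi$ is $c(rz^m-mz^{m-1}f-l\bar f_1z^m)$, so $f=f_1z$. The coefficients $\chi_{jm,jl}$ can be computed with $cz^m\z^l$ in place of $P$, since they have the lowest degree in $\z$ among the terms of degree $jd$. We get
\begin{gather*}
\chi_{ml}=c(r-mf_1-l\bar f_1),\qquad\chi_{2m,2l}=-ic^2(mf_1-l\bar f_1),\\
\chi_{3m,3l}=c^3\big(-\tfrac r6+\tfrac12(mf_1+l\bar f_1)\big).
\end{gather*}
If $m>l$, then $\chi_{ml}=0$ makes $f_1$ real and $r=(m+l)f_1$, and $\Im(\bar c^{\,2}\chi_{2m,2l})=0$ gives $f_1=0$. If $m=l$, the three equations give in turn $r=2l\Re f_1$, $\Im f_1=0$ and $r=0$.
\end{proof}

\begin{Lem}\label{det}
The function $\det B(L_k)$ is a nonzero polynomial in $k$. Its degree is $n^2+4n+3$ in case {\rm(A)} and at most $6$ in case {\rm(B)}.
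\end{Lem}

\begin{proof}
It is a polynomial by \eqref{Lk} and Lemma \ref{reduce}. Let $\sigma$ multiply the elements of degree $j$ in $\cE$, $\cH$ and $W$ by $\eps^j$, where $\eps=k^{-1/d}$. The operator $\sigma L_k\sigma^{-1}$ is triangular. It is obtained from \eqref{Lk} by replacing $\psi_0$ with $\psi_0(\eps z,\eps\z)$ and $\partial_z\psi_0$ with $\eps^{1-d}(\partial_z\psi_0)(\eps z,\eps\z)$. Its matrix entries therefore tend to those of $L_\infty$ as $k\to\infty$. Since $V$, $\cE'$, $\cP$ and $T$ are graded,
\[
\sigma B(L_k)\sigma^{-1}=B(\sigma L_k\sigma^{-1})\longrightarrow B(L_\infty).
\]
The limit is invertible by Lemma \ref{inj}(a). Hence $k^{-\delta}\det B(L_k)$ has a nonzero limit, where $d\cdot\delta$ is the sum of the degrees of a homogeneous basis of $W$ minus the same sum for $V$. In case (A),
\[
2\delta=(4n^2+10n+6)-(2n^2+2n).
\]
In case (B), $\delta$ equals $6$ if $l=1$, $4$ if $m=l$, and $2$ otherwise.
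\end{proof}

\begin{Def}\label{charpol}
The \emph{characteristic polynomial} of $M$ is the monic multiple $\Delta(k)$ of $\det B(L_k)$. A \emph{resonance} is an integer $k\ge1$ with $\Delta(k)=0$.
\end{Def}

The polynomial $\Delta$ depends on a finite jet of $\psi_0$; in case (A), on the $7$-jet. Let $S_k$ be the map $S$ associated with $L_k$. Since $\ker L_k\subset S_kV$, we have $\nu_k\le\dim W$ and
\begin{equation}\label{dimran}
\dim(\ran L_k\cap\cP)=\dim W-\nu_k.
\end{equation}
If $k$ is not a resonance, then $\nu_k=0$ and $T$ maps $\ran L_k\cap\cP$ bijectively onto $W$. In particular, $T(\cP)=W$.

\subsection{Complete normalization}
For $k\ge1$ put
\begin{align*}
\fa_k&=\{Y=Y_1+\dots+Y_{k-1}\in\fg:\cL Y=O(u^k)\},\qquad\fa_1=0,\\
I_k&=\ran L_k+\{(\cL Y)_k:Y\in\fa_k\},\qquad e_k=\dim(I_k/\ran L_k).
\end{align*}
These depend only on $\psi_0,\dots,\psi_{k-1}$. By Lemma \ref{rule}, $I_k$ is exactly the set of changes of $\psi_k$ produced by those elements of $\cG$ that leave $\psi_0,\dots,\psi_{k-1}$ unchanged.

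\begin{Lem}\label{count}
We have $\sum e_k\le\nu$, and the Lie algebra $\fa=\{Y\in\fg:\cL Y=0\}$ has dimension $\nu-\sum e_k$. The space $J_k=I_k\cap\cP$ has dimension $\dim W-\nu_k+e_k$.
\end{Lem}

\begin{proof}
Truncation and the map $Y\mapsto(\cL Y)_k$ give an exact sequence
\[
0\to\ker L_k\to\fa_{k+1}\to\fa_k\to I_k/\ran L_k\to0.
\]
Hence $0\le\dim\fa_{k+1}=\sum_{j\le k}(\nu_j-e_j)$, which proves the first claim. For large $k$ we have $\nu_k=e_k=0$, so the truncations are isomorphisms. Since $\fa$ is the inverse limit of the $\fa_k$, the second claim follows. Finally, $\cH=\ran L_k+\cP$ gives $I_k=\ran L_k+J_k$, and \eqref{dimran} yields the last claim.
\end{proof}

It remains to choose a complement to $J_k$ in $\cP$. We do so by imposing as many of the conditions $T\chi=0$ as possible, and then conditions of the lowest possible degree. Give polynomials the real inner product for which the lines $\C z^\alpha\z^\beta$ are mutually orthogonal and $\|\lambda z^\alpha\z^\beta\|^2=|\lambda|^2\alpha!\beta!$. This also defines an inner product on $W$ in case (A). In case (B) use the Euclidean one. Let $\pi_{-1}=T$, and for $j\ge0$ let $\pi_j\chi$ be the homogeneous part of $\chi$ of degree $j$. Put
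\[
J_k^j=\{\chi\in J_k:\pi_i\chi=0\text{ for }-1\le i<j\},\qquad j\ge-1.
\]

\begin{Def}\label{nfdef}
Let
\[
\cN_k=\{\chi\in\cP:\pi_j\chi\perp\pi_j(J_k^j)\text{ for all }j\ge-1\}.
\]
The hypersurface \eqref{defeq} is in \emph{normal form} if $\psi_0$ is prenormalized and $\psi_k\in\cN_k$ for all $k\ge1$.
\end{Def}

The number of equations defining $\cN_k$ in $\cP$ is $\sum_j\dim\pi_j(J_k^j)=\dim J_k$. If $\chi\in J_k\cap\cN_k$, then $\pi_j\chi=0$ for all $j$, by induction on $j$. Therefore $\cP=J_k\oplus\cN_k$, and
\begin{equation}\label{split}
\cH=I_k\oplus\cN_k.
\end{equation}

\begin{Thm}\label{formal}
Let $M$ be given by \eqref{defeq} with $\psi_0$ prenormalized. The $\cG$-orbit of $M$ contains exactly one hypersurface in normal form.
\end{Thm}

\begin{proof}
Suppose that $\psi_j\in\cN_j$ for $1\le j<k$. By \eqref{split} and Lemma \ref{rule}, some map $\exp Y$ leaves these coefficients unchanged and moves $\psi_k$ into $\cN_k$. If $e_k=0$, we take $Y$ of weight $k$. This procedure defines a hypersurface in normal form, and the numbers $e_k$ met along the way are those of that hypersurface. By Lemma \ref{count}, only finitely many of them are nonzero. So for large $k$ the $k$th step uses a field of weight $k$, and the composition of all the steps converges formally to an element of $\cG$. This proves existence.

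Let $M$, $M'$ be normal forms in the same orbit, with $\psi_j=\psi_j'$ for $j<k$. They have the same spaces $I_k$ and $\cN_k$. By Lemma \ref{rule}, $\psi_k'-\psi_k\in I_k\cap\cN_k=0$. By induction, $M=M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for {\rm(iii)}]
Existence follows from Lemma \ref{pre}(a) and Theorem \ref{formal}. If $k$ is not a resonance, then $T(J_k)=W$, so $\cN_k\subset\ker T$. Together with Lemma \ref{count}, this gives (i).

For (ii), take $M$ in normal form. For each $\Lambda\in\Gamma$, the $\cG$-orbit of $\Lambda(M)$ contains exactly one normal form. By Lemma \ref{pre}(b), every normal form of $M$ arises in this way.

The map $\Lambda=(Cz,sw)$ replaces $\psi_k$ by $s^{-k}\psi_k\circ C^{-1}$. Since $\Lambda$ normalizes $\cG$, the substitution $\chi\mapsto\chi\circ C^{-1}$ takes the spaces $I_k$, $J_k$ of $M$ to those of $\Lambda(M)$. If $n=1$ or $P$ is definite, then $C\in U(n)$, and the substitution changes each $\pi_j\chi$ by an isometry. (In case (B), $T$ is formed with the new value of $c$.) It therefore respects the spaces $\cN_k$. If there are no resonances, then $\cN_k=\cN$ for all $k$, and the same conclusion holds. In these cases $\Lambda(M)$ is itself in normal form, which proves (ii).
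\end{proof}

\section{Convergence}\label{convsec}

Throughout this section we assume (A). We need the classical convergence theorem for Briot--Bouquet systems. We include its proof to make clear that it requires no condition on eigenvalues.

\begin{Lem}\label{BB}
Let $\Theta(t,\eta)$ be a convergent vector-valued power series with $\Theta(0,0)=0$. Every formal solution $\eta=\sum_{k\ge1}\eta_kt^k$ of $t\eta'=\Theta(t,\eta)$ converges.
\end{Lem}

\begin{proof}
Write $\Theta=A\eta+R$ with $A=\Theta_\eta(0,0)$ and $R=\sum R_{j\alpha}t^j\eta^\alpha$, and use the maximum norm. Then $(k-A)\eta_k$ is the coefficient of $t^k$ in $R(t,\eta(t))$, which involves only $\eta_1,\dots,\eta_{k-1}$. Choose $K$ such that $\|(k-A)^{-1}\|\le1$ for $k>K$. By the implicit function theorem, the scalar equation
\[
y=\sum_{k\le K}\|\eta_k\|t^k+\sum\|R_{j\alpha}\|t^jy^{|\alpha|}
\]
has a convergent solution $y=\sum_{k\ge1}y_kt^k$. By induction, $\|\eta_k\|\le y_k$.
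\end{proof}

\begin{Pro}\label{conv}
Let $H=(F,wG)\in\cG$ send a formal hypersurface $M$ to a real-analytic hypersurface $M'$, both of the form \eqref{defeq} with $\psi_0=\psi_0'$ prenormalized. Suppose that $\psi_k\in\cP$ for $k\ge1$ and that $\sum_{k\ge1}u^kT\psi_k$ converges. Then $H$ and $\psi$ converge.
\end{Pro}

\begin{proof}
\emph{Step 1: rescaling.} Let $t$ be a real variable, and put $w=t(1+\omega)$ and $x=\Re\omega$. Define
\begin{gather*}
H^t(z,\omega)=(F^t,G^t)=\big(F(z,t(1+\omega)),\ (1+\omega)G(z,t(1+\omega))-1\big),\\
\theta=(1+x)\,\psi\big(z,\z,t(1+x)\big),\\
\varrho_t=\Im\omega-(1+x)\,\psi'\big(z,\z,t(1+x)\big).
\end{gather*}
These are formal power series in all their variables, including $t$. The series $\varrho_t$ converges, and $H^0=\id$. Substituting $u=t(1+x)$ in \eqref{basic} and dividing by $t$ gives
\begin{equation}\label{resc}
\varrho_t\big(H^t(z,x+i\theta)\big)=0,
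\end{equation}
where the conjugate arguments of $\varrho_t$ are suppressed. Differentiating the definition of $H^t$ gives
\begin{equation}\label{euler}
t\partial_t(H^t-\id)=(1+\omega)\partial_\omega(H^t-\id)-(0,\,G^t-\omega).
\end{equation}
Write
\[
H^t=\id+\eta+(f,h),
\]
where $\eta$ is a polynomial map of degree at most $2$ in $(z,\omega)$ and $(f,h)$ contains the terms of degree at least $3$. We regard $\eta=\eta(t)$ as a formal curve through $0$ in a finite dimensional real vector space.

\emph{Step 2: the cubic coefficients of $(f,h)$ are convergent power series in $(t,\eta)$.} Choose a linear right inverse $Q\colon W\to\cP$ of $T$ with polynomial values. The series $\psi^*=\psi_0+\sum_{k\ge1}u^kQT\psi_k$ converges, and $\psi-\psi^*\in u\cN[[u]]$. Accordingly $\theta=\theta^*+N$, where $\theta^*$ converges and $N\in t\cN[[x,t]]$.

In this step, give $z,\z$ weight $1$, give $x,\omega$ weight $2$, and treat $t$ as a parameter. Then $\theta$ equals $P$ plus terms of higher weight. For the moment, regard $t$, $\eta$ and the coefficients of $f$, $h$ and $N\in\cN[[x]]$ as independent variables. Let $p$ be the constant term of the polynomial $\eta$, and expand $\varrho_t$ about $p$. The terms of weight at most $7$ on the left of \eqref{resc} are then analytic functions of $t$, $\eta$ and the coefficients of $f$, $h$, $N$ of weight at most $7$.

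Replace $h$ by the new unknown
\[
g=2i\big(\partial_\omega\varrho_t(p)\,h+\partial_z\varrho_t(p)\cdot f\big).
\]
This substitution is linear, with coefficients analytic in $(t,p)$, and it reduces to $g=h$ at $t=0$, $p=0$. So it is invertible. The terms of weight $7$ of $f$ and $h$ contribute to weights at most $7$ only through the linear part of $\varrho_t$ at $p$, that is, only through $\Im g$. After the substitution, the terms of $f$ of weight $7$ therefore no longer occur. Thus the part of \eqref{resc} of weight at most $7$ is a finite analytic system
\begin{equation}\label{finite}
\Phi(t,\eta,\xi)=0,\qquad\Phi(0,0,0)=0,
\end{equation}
where $\xi$ consists of the terms of $f$ of weight at most $6$ and the terms of $g$ and $N$ of weight at most $7$.

Put $\theta_0=(1+x)\psi_0$. The differential $\Phi_\xi(0)$ sends $\xi$ to the part of weight at most $7$ of
\[
N+\Im g-2\Re(f\cdot\partial_z\theta_0)-\psi_0\Re g,
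\]
with $f$, $g$ evaluated at $(z,x+i\theta_0)$. Count a term of $f$ of weight $j$ as having weight $j+1$. Then this operator is the sum of the weight preserving operator
\[
N+\Im g(z,x+iP)-2\Re\la f(z,x+iP),\z\ra
\]
and an operator that raises weights. The former is injective by Lemma \ref{inj}(b), because $N\in\cN[[x]]$ and $f$, $g$ have no terms of degree at most $2$. Considering the lowest weight in $\xi$, we see that $\Phi_\xi(0)$ is injective.

Select $\dim\xi$ equations of \eqref{finite} whose Jacobian in $\xi$ is invertible. By the implicit function theorem they have a convergent solution $\xi=\Xi(t,\eta)$. The formal curves $\eta(t)$, $\xi(t)$ determined by $H$ and $M$ vanish at $t=0$ and satisfy \eqref{finite}. By formal uniqueness, $\xi(t)=\Xi(t,\eta(t))$. Cubic monomials in $(z,\omega)$ have weight at most $6$, so the claim follows.

\emph{Step 3: $\eta(t)$ converges.} The terms of degree at most $2$ in \eqref{euler} express $t\eta'$ linearly through $\eta$ and the cubic coefficients of $(f,h)$. By Step 2, $\eta$ satisfies a system as in Lemma \ref{BB}, and so it converges. In particular, $F(0,w)$, $F_z(0,w)$, $G(0,w)$ and $G_z(0,w)$ converge.

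\emph{Step 4: $H$ converges.} Use $(z,\z,w)$ as coordinates on the complexification of $M$. There $\bar w=\lambda w$, where
\[
\lambda=\frac{1-i\psi}{1+i\psi}=1-2i\la z,\z\ra+O(\z^2),
\]
since $\psi-P\in\cP[[u]]$. Dividing \eqref{basic} by $w$ gives
\[
G-\lambda\bar G=i(G+\lambda\bar G)\,\psi'\big(F,\bar F,\tfrac w2(G+\lambda\bar G)\big),
\]
where $F$, $G$ are evaluated at $(z,w)$ and $\bar F$, $\bar G$ at $(\z,\lambda w)$. By Step 3, the terms of order at most $1$ in $\z$ of $\lambda$, $\bar F$, $\bar G$ converge. The terms of order at most $1$ in $\z$ of this identity are therefore $n+1$ holomorphic equations for $(F,G)$, with parameters $(z,w)$. At $z=0$, $w=0$ we have $\lambda=1$, $\bar F=\z$, $\bar G=1$, and the equations become
\[
G-1=0,\qquad(G+1)F=0.
\]
Their Jacobian at $(F,G)=(0,1)$ is invertible, so $F$ and $G$ converge. Hence $M=H^{-1}(M')$ is real-analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
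By Lemma \ref{pre}(a), we may assume that the real-analytic hypersurface $M$ is given in holomorphic normal coordinates with $\psi_0$ prenormalized. Consider a formal map taking $M$ to a normal form $\widehat M$. By Lemma \ref{pre}(b), its inverse is $\Lambda\circ H$, where $\Lambda\in\Gamma$ and $H\in\cG$ sends $\widehat M$ to the real-analytic hypersurface $\Lambda^{-1}(M)$. By (i), the series $\sum u^kT\widehat\psi_k$ is a polynomial. So Proposition \ref{conv} applies.
\end{proof}

\section{The stability group}\label{stabsec}

We shall use the theorem of Kruzhilin and Loboda \cite{KrL83}: at a point of a nonspherical, strictly pseudoconvex, real-analytic hypersurface in $\C^{n+1}$, there are holomorphic coordinates in which all local automorphisms fixing the point have the form $(z,w)\mapsto(Cz,w)$ with $C\in U(n)$.

\begin{proof}[Proof of Corollary \ref{stab}]
(a) By Lemma \ref{pre}(b), the assignment $\Lambda\circ H\mapsto\Lambda$ is a homomorphism $\Aut_0(M)\to\Gamma$. By Lemma \ref{rule}, its kernel is $U=\exp\fa$. The dimension of $\fa$ is given by Lemma \ref{count}, and $\fa$ is nilpotent because it is finite dimensional and brackets raise weights. Suppose that $\Gamma$ preserves normal forms and that $\Lambda\circ H\in\Aut_0(M)$. Then $M$ and $\Lambda^{-1}(M)$ are normal forms in the same $\cG$-orbit, so $\Lambda(M)=M$.

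(b) An automorphism with trivial $(\kappa+1)$-jet has $\Lambda=\id$, so it equals $\exp Y$ with $Y\in\fa$. Suppose that $Y\ne0$, and let \eqref{field} be its first nonzero component. Then $L_k(f,g)=0$, so $k\le\kappa$. The values $f(0)$, $f'(0)$, $g(0)$ are Taylor coefficients of $\exp Y-\id$ of order at most $k+1$, so they vanish. Thus $(f,g)\in\cE'$, which contradicts Lemma \ref{reduce}.

(c) The numbers $\nu_k$ are unaffected by formal changes of $z$. We may therefore compute them with a convergent $\psi_0$ that has no pure terms, and that is prenormalized in case (A). Let $L_k(f,g)=0$. The terms of this equation free of $\z$ show that $g$ converges. In case (A), the terms linear in $\z$ then show that $f$ converges. In case (B), the coefficient of $\z^l$ shows that $f$ is a quotient of convergent series in one variable, so again it converges.

Let $\mathfrak h$ be the span of the corresponding fields \eqref{field}, for all $k\ge1$, and let $E=w\partial_w$. Then $\mathfrak b=\R E\oplus\mathfrak h$ is a Lie algebra of infinitesimal automorphisms of $M_0$, of dimension $\nu+1$, and $[E,Y_k]=kY_k$. Near $(0,1)$, the model is given by $\Im\log w=\arctan\psi_0$. It therefore has strictly pseudoconvex points $p$ arbitrarily close to $(0,1)$. Fix one at which the fields in $\mathfrak b$ are defined.

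Suppose that $M_0$ is spherical at $p$. Then $\mathfrak b$ embeds in $\mathfrak{su}(n+1,1)$. The real parts of the eigenvalues of $\operatorname{ad}E$ on this algebra are the eigenvalues of its hyperbolic Jordan component. The algebra has real rank one, so the positive ones, if any, are a number $\mu$ with multiplicity $2n$ and $2\mu$ with multiplicity $1$. Hence $\nu\le2n+1$, and there are at most two effective resonances.

Suppose that $M_0$ is not spherical at $p$, and let $X=aE+Y\in\mathfrak b$ vanish at $p$. By the theorem quoted above, $\operatorname{ad}X$ is semisimple with imaginary eigenvalues on each space of jets of vector fields at $p$, and hence on $\mathfrak b$. On the other hand, $\operatorname{ad}X$ is triangular with real eigenvalues in a basis of $\mathfrak b$ ordered by weight. So it vanishes on $\mathfrak b$. Then $[E,X]=0$ gives $Y=0$, and $E(p)\ne0$ gives $a=0$. Thus $\mathfrak b$ injects into $T_pM_0$, and $\nu\le2n$.

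In both cases $\nu\le2n+1$, and for $n=1$ there are at most two effective resonances. The dimension bound follows from (a), since $\dim\Gamma=n^2+1$.
\end{proof}

\section{Examples}\label{exsec}

The first example has a resonance that is not effective. The conditions \eqref{ELZ} can fail to be attainable there, although automorphisms are determined by their $1$-jets.

\begin{Exa}
Let $n=1$ and $\psi_0=\tan\phi$, where $\phi=z\z+b(z^4\z^2+z^2\z^4)$ and $b>0$. Then
\[
L_k(f,g)=(1+\psi_0^2)^{1+k/2}\big(\Im(e^{ik\phi}g)-2\Re(e^{ik\phi}f\phi_z)\big).
\]
The series $\chi=L_k(f,g)$ lies in $\cP$ exactly when
\[
g=r+2i\bar az,\qquad f=a+f_1z+2ik\bar az^2-2b\bar az^4,\qquad 2\Re f_1=kr,
\]
with $r\in\R$ and $a\in\C$. In that case
\[
\chi_{22}=2k\Im f_1,\qquad\chi_{32}=2k^2\bar a-4ba,\qquad\chi_{33}=\tfrac13k^3r.
\]
Hence $\Delta(k)=k^4(k^4-4b^2)$. Take $b=q^2/2$, where $q$ is a positive integer. The only resonance is $q$, and the kernel of $B(L_q)$ is spanned by $a=1$, $r=f_1=0$. For this element,
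\[
\chi=2\Re\Big(-\frac{iq^3}{3}\,(z^4\z^3+3z^5\z^2)\Big)+O(|z|^8)\neq0.
\]
So $\nu=0$. The normal form consists of the conditions $\psi_k\in\cP\cap\ker T$ for $k\neq q$, $k\ge1$, while $\cN_q$ is given in $\cP$ by
\[
\chi_{22}=\chi_{33}=\Im\chi_{32}=\Im(\chi_{43}+5\chi_{52})=0.
\]
The automorphisms of every hypersurface with this model are determined by their $1$-jets. Since $\Re\chi_{32}$ vanishes on $J_q$, the hypersurface with $\psi=\psi_0+u^q(z^3\z^2+z^2\z^3)$ cannot be brought to the form \eqref{ELZ}.
\end{Exa}

The next example shows that the bounds of Corollary \ref{stab} on $\nu$, on the dimension and on the jet order are sharp for every $n$. It also shows that the additional equations counted by $e_k$ do occur. For $n=1$ the model is well known; see \cite{Kow02,KL15,ELZ17}.

\begin{Exa}
For a positive integer $\mu$, let
\[
\psi_0=\tan\Big(\frac1{2\mu}\arcsin(2\mu|z|^2)\Big),\qquad z\in\C^n.
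\]
The map $z^*=zw^{-\mu}$, $w^*=-w^{-2\mu}$ sends $M_0\setminus\{w=0\}$ into the quadric $\Im w^*=2\mu|z^*|^2$. Put $X=\mu z\cdot\partial_z+w\partial_w$. The Heisenberg translations of the quadric pull back to the fields
\[
w^\mu\big(a\cdot\partial_z+2i(\bar a\cdot z)X\big),\quad a\in\C^n,\qquad\text{and}\qquad Y=w^{2\mu}X.
\]
By Corollary \ref{stab}(c) there are no others, so $\nu=2n+1$ and $\kappa=2\mu$. All of $\Gamma$ preserves $M_0$, and therefore $\dim\Aut_0(M_0)=n^2+2n+2$. The flow of $Y$ has trivial $\kappa$-jet.

Now let $\psi=\psi_0+u^j|z|^8$, where $j\ge1$ and $k=2\mu+j$ is not a resonance. By \eqref{LY}, we have $Y\in\fa_k$ and
\[
\chi:=(\cL Y)_k=-(6\mu+j)|z|^8+O(|z|^9).
\]
Suppose that $\chi=L_k(S_kx+y)$ with $x\in V$ and $y\in\cE'$. Then $\Pi L_ky=\Pi\chi$ has no terms of degree at most $8$, so neither do $y$ and $L_ky$. Hence $B(L_k)x=T\chi=0$, so $x=0$ and $\chi=L_ky$, a contradiction. Thus $e_k\ge1$. Even for a fixed model, the additional equations can appear at arbitrarily high orders.
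\end{Exa}

Finally, any two distinct positive integers occur as the effective resonances of a hypersurface in $\C^2$. Compare the study of symmetric ruled hypersurfaces in \cite{KL15}.

\begin{Exa}
Let $j\neq k$ be positive integers. The tube $\Im w^*=(\Im z^*)^{k/j}$ is Levi-nondegenerate at $(i,1+i)$. Pull it back to a neighborhood of $(0,1)$ by
\[
z^*=(i+z)w^{-j},\qquad w^*=(1+i)w^{-k}.
\]
With $\vartheta=\arg w$, the equation becomes
\[
\cos k\vartheta-\sin k\vartheta=\big(\Im((i+z)e^{-ij\vartheta})\big)^{k/j}.
\]
It can be solved as $\vartheta=\Im h(z)+\phi(z,\z)$, where $h$ is holomorphic, $h(0)=0$, and $\phi$ has no pure terms. Levi-nondegeneracy gives $\phi_{11}\ne0$. Taking $we^{-h(z)}$ as the new variable $w$, we obtain the model $v=u\tan\phi$, which satisfies (A). The translations $\partial_{z^*}$ and $\partial_{w^*}$ of the tube pull back to fields \eqref{field} of weights $j$ and $k$. By Corollary \ref{stab}(c), the effective resonances are exactly $j$ and $k$.
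\end{Exa}

\begin{thebibliography}{Kow05}

\bibitem[Ba89]{Ba89}
A.~Baider. Unique normal forms for vector fields and Hamiltonians. \emph{J. Differential Equations}, 78:33--52, 1989.

\bibitem[BER99]{BER99}
M.~S. Baouendi, P.~Ebenfelt, and L.~P. Rothschild. \emph{Real submanifolds in complex space and their mappings}. Princeton University Press, 1999.

\bibitem[Be79]{Be79}
G.~R. Belitskii. Invariant normal forms of formal series. \emph{Funct. Anal. Appl.}, 13:46--47, 1979.

\bibitem[CM74]{CM74}
S.~S. Chern and J.~K. Moser. Real hypersurfaces in complex manifolds. \emph{Acta Math.}, 133:219--271, 1974.

\bibitem[E02]{E02}
P.~Ebenfelt. On the analyticity of CR mappings between nonminimal hypersurfaces. \emph{Math. Ann.}, 322:583--602, 2002.

\bibitem[EKL22]{EKL22}
P.~Ebenfelt, I.~Kossovskiy, and B.~Lamel. The equivalence theory for infinite type hypersurfaces in $\C^2$. \emph{Trans. Amer. Math. Soc.}, 375, 2022. Numbering as in arXiv:1811.01649.

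\bibitem[ELZ03]{ELZ03}
P.~Ebenfelt, B.~Lamel, and D.~Zaitsev. Finite jet determination of local analytic CR automorphisms and their parametrization by 2-jets in the finite type case. \emph{Geom. Funct. Anal.}, 13:546--573, 2003.

\bibitem[ELZ17]{ELZ17}
P.~Ebenfelt, B.~Lamel, and D.~Zaitsev. Normal form for infinite type hypersurfaces in $\C^2$ with nonvanishing Levi form derivative. \emph{Doc. Math.}, 22:165--190, 2017. Preprint version: A normal form for 1-infinite type hypersurfaces in $\C^2$. I. Formal theory, arXiv:1510.05335.

\bibitem[JL13]{JL13}
R.~Juhlin and B.~Lamel. On maps between nonminimal hypersurfaces. \emph{Math. Z.}, 273:515--537, 2013.

\bibitem[Kol05]{Kol05}
M.~Kol\'a\v r. Normal forms for hypersurfaces of finite type in $\C^2$. \emph{Math. Res. Lett.}, 12:897--910, 2005.

\bibitem[Kol12]{Kol12}
M.~Kol\'a\v r. Finite type hypersurfaces with divergent normal form. \emph{Math. Ann.}, 354:813--825, 2012.

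\bibitem[KL15]{KL15}
M.~Kol\'a\v r and B.~Lamel. Holomorphic equivalence and nonlinear symmetries of ruled hypersurfaces in $\C^2$. \emph{J. Geom. Anal.}, 25:1240--1281, 2015.

\bibitem[KS16]{KS16}
I.~Kossovskiy and R.~Shafikov. Analytic differential equations and spherical real hypersurfaces. \emph{J. Differential Geom.}, 102:67--126, 2016.

\bibitem[Kow02]{Kow02}
R.~T. Kowalski. A hypersurface in $\C^2$ whose stability group is not determined by 2-jets. \emph{Proc. Amer. Math. Soc.}, 130:3679--3686, 2002.

\bibitem[Kow05]{Kow05}
R.~T. Kowalski. Rational jet dependence of formal equivalences between real-analytic hypersurfaces in $\C^2$. \emph{Pacific J. Math.}, 220:107--139, 2005.

\bibitem[KrL83]{KrL83}
N.~G. Kruzhilin and A.~V. Loboda. Linearization of local automorphisms of pseudoconvex surfaces. \emph{Dokl. Akad. Nauk SSSR}, 271:280--282, 1983.

\end{thebibliography}

\end{document}
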